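\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dl}{\,\mathrm{d}}
\newcommand{\Om}{\Omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\detp}{\det\nolimits_+}
\newcommand{\Sym}{\mathrm{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fractional gradients that obey Morrey's theorem]{Characterizing the fractional gradients\\ that obey Morrey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

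\begin{document}

\begin{abstract}
We study nonlocal gradients $D^\rho$ whose kernel has a singularity of fractional order with an arbitrary even angular part $\sigma$. The associated Sobolev spaces are Bessel potential spaces for every $\sigma$, but the variational theory on them depends on $\sigma$ in an essential way. First, we characterize the weak lower semicontinuity of $\int_\Om f(D^\rho u)\dl x$ by a Jensen inequality adapted to $\sigma$. Second, we prove that this condition agrees with quasiconvexity if and only if $\sigma$ is ellipsoidal, that is, comes from the Riesz kernel by a linear change of variables. In particular, for every other $\sigma$ in the plane, rank-one convexity on $2\times2$ matrices does not imply lower semicontinuity. Third, for non-ellipsoidal $\sigma$ in dimension $n\ge3$, deformations with uniformly positive determinant can converge weakly to deformations with negative determinant. Hence polyconvexity no longer guarantees lower semicontinuity or the existence of minimizers.
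\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shieh and Spector \cite{ShSp15} brought the Riesz fractional gradient into the calculus of variations and identified its function spaces with the Bessel potential spaces. With a view to peridynamics, the theory was then extended to gradients with finite horizon \cite{BCM24,CKS23} and to general radial kernels \cite{BMS25}. Recently, Happ, Kreisbeck and Mora-Corral \cite{HKM26} showed that the spaces $H^{\rho,p}(\R^n)$ of such kernels are generalized Bessel potential spaces; see also \cite{GS26}.

A main purpose of these spaces is to serve as energy spaces in nonlocal hyperelasticity. This rests on two classical results. One is Morrey's theorem \cite{Mo52} that weak lower semicontinuity is equivalent to quasiconvexity. The other is Ball's existence theory for polyconvex energies \cite{Ba77}. Nonlocal versions of the first were proved in \cite{KS22,CKS23}, and of the second in \cite{BCM20,BCM24}.

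All of these works assume a radial kernel, in which case $D^\rho u$ is the classical gradient of a convolution of $u$. However, the interactions in an anisotropic solid need not be radial. Nor is the gradient formed by one-dimensional fractional derivatives along the axes, which is used in fractional continuum mechanics \cite{Su14}. We therefore ask for which angular parts of the kernel the theory remains true, and we answer this question completely for singularities of fractional order.

\subsection{A brief overview of the main results}

Let $n\ge2$ and $s\in(0,1)$. We consider
\begin{equation}\label{eq:grad}
D^\rho u(x)=\int_{\R^n}\frac{u(x)-u(x-h)}{|h|}\otimes\frac{h}{|h|}\dl\rho(h)
\end{equation}
for even kernels that behave near the origin like $r^{-s}\dl r\dl\sigma(e)$ in polar coordinates $h=re$. Here $\sigma$ is any finite even measure on $\sph^{n-1}$ that is not concentrated on a hyperplane (see Section~\ref{sec:kernel}). Surface measure gives the Riesz gradient and its truncations. We call $\sigma$ \emph{ellipsoidal} if
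\begin{equation}\label{eq:ell}
\dl\sigma(e)=|Me|^{-(n+s+1)}\dl\mathcal H^{n-1}(e)\qquad\text{for an invertible matrix }M.
\end{equation}
The function spaces do not depend on $\sigma$: we always have $H^{\rho,p}(\R^n)=H^{s,p}(\R^n)$ (Theorem~\ref{thm:bessel}). Our main results concern the functionals
\[
I_f(u)=\int_\Om f(D^\rho u)\dl x,\qquad u\in H_0^{\rho,p}(\Om;\R^m),
\]
with nonnegative integrands of $p$-growth.

First, $I_f$ is weakly lower semicontinuous if and only if $f$ satisfies Jensen's inequality for trigonometric fields built from the symbol of $\sigma$ (Theorem~\ref{thm:lsc}). We call this property $\sigma$-quasiconvexity.

Second, for all $m,n\ge2$ and $p\ge2$, we prove that
\[
I_f\text{ is weakly lower semicontinuous for every quasiconvex }f
\quad\Longleftrightarrow\quad \sigma\text{ is ellipsoidal}.
\]
This is Theorem~\ref{thm:main}. It settles the analogue of Morrey's problem on $2\times2$ matrices for every non-ellipsoidal $\sigma$. Polyconvexity implies lower semicontinuity, which implies rank-one convexity, and the last implication cannot be reversed (Corollary~\ref{cor:planar}).

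Third, let $m=n\ge3$ and let $\sigma$ be non-ellipsoidal. We construct smooth maps $u_j\rightharpoonup u$ with uniformly bounded nonlocal gradients such that
\[
\det D^\rho u_j\ge c>0\quad\text{and}\quad\det D^\rho u\le-c\qquad\text{in }\Om
\]
(Theorem~\ref{thm:orient}). So no stored energy that is locally bounded for positive determinants and infinite for negative ones is lower semicontinuous. There are also coercive polyconvex problems without minimizers (Corollary~\ref{cor:poly}).

No smallness or largeness of the anisotropy is involved. For instance, the planar results apply to the angular density $1+\veps\cos4\theta$ for every $\veps\in(0,1)$.

\subsection{Discussion of results and methodology}

At high frequencies, $D^\rho$ acts on a wave of frequency $\xi$ like a derivative in a direction $\ell(\xi)$, where $\ell$ is the gradient of a convex function. A single wave cannot detect the difference between $\ell(\xi)$ and $\xi$. For this reason laminates and minors of order two behave as usual, the latter as in the quadratic theory of Murat and Tartar \cite{Ta79}. The difference appears once several waves interact, because frequencies add linearly and the directions $\ell(\xi)$ do not.

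In the plane, we use this to build a symmetric matrix field that passes from positive definite to negative definite values while being indefinite only on a thin set. Such a field violates Jensen's inequality for a quasiconvex function found by \v Sver\'ak \cite{Sv92b}. Its existence comes down to an algebraic fact about curves of bidegree $(2,2)$. In higher dimensions, we use three coplanar frequencies whose directions are not coplanar. They exist for all non-ellipsoidal $\sigma$, by a version of Blaschke's characterization of ellipsoids through planar shadow boundaries.

Several ingredients are known. The use of resonant waves goes back to \v Sver\'ak's example \cite{Sv92a} of a rank-one convex function on $3\times2$ matrices that is not quasiconvex. The sufficiency part of Theorem~\ref{thm:lsc} adapts the method of Fonseca and M\"uller \cite{FM99}. Estimates like those behind Theorem~\ref{thm:bessel} are familiar for stable operators \cite{Zh13}. The new contributions are the two constructions and the resulting classification.

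We make no claim about Morrey's problem for classical gradients on $2\times2$ matrices, since our counterexamples are quasiconvex. We also do not know whether $\sigma$-quasiconvexity implies quasiconvexity.

\subsection{Outline}

Section~\ref{sec:prelim} introduces the kernels, characterizes the ellipsoidal ones and identifies the function spaces. Section~\ref{sec:lsc} characterizes lower semicontinuity. Section~\ref{sec:morrey} contains the planar construction and the classification, and Section~\ref{sec:ball} treats the determinant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Throughout, $n\ge2$, $p\in(1,\infty)$, and $\Om\subset\R^n$ is nonempty, open and bounded. Lower semicontinuity always means sequential weak lower semicontinuity. An integrand $f:\R^{m\times n}\to\R$ has \emph{$p$-growth} if it is continuous and $0\le f(F)\le C(1+|F|^p)$. For quasiconvexity, polyconvexity and rank-one convexity we refer to \cite{Da08}.

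We write $\M[g]$ for the mean value of an almost periodic function $g$, and $\xi\parallel\eta$ for linearly dependent vectors. A \emph{plane} is a two-dimensional linear subspace. Matrices carry the Frobenius norm, and $\Sym$ denotes the real symmetric $2\times2$ matrices. The Fourier transform is taken with respect to $e^{-i\xi\cdot x}$.

\subsection{Hypothesis on the kernel}\label{sec:kernel}

Fix $s\in(0,1)$ and a finite, even, nonnegative measure $\sigma$ on $\sph^{n-1}$ that is not concentrated on a hyperplane. Let $\rho_\sigma$ be the measure $r^{-s}\dl r\dl\sigma(e)$ in polar coordinates. We always assume that $\rho$ is an even nonnegative Radon measure on $\R^n\setminus\{0\}$ with
\begin{equation}\tag{H}
\int|h|^{-1}\dl|\rho-\rho_\sigma|(h)<\infty.
\end{equation}
In particular, $\int\min\{1,|h|^{-1}\}\dl\rho<\infty$. Examples are the densities $\omega(h/|h|)w(h)|h|^{-(n+s-1)}$, where $\omega$ and $w$ are even and nonnegative, $\omega\ne0$ is integrable, and $w$ is bounded and Lipschitz with $w(0)=1$. Derivatives along the axes correspond to $\sigma=\sum_k(\delta_{e_k}+\delta_{-e_k})$.

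For bounded Lipschitz functions, $D^\rho u$ is given by \eqref{eq:grad}, and it is extended to $L^p$ by duality. As in \cite{BMS25,HKM26}, the space $H^{\rho,p}(\R^n)$ consists of all $u\in L^p$ with $D^\rho u\in L^p$. Its subspace $H^{\rho,p}_0(\Om)$ consists of those $u$ that vanish a.e.\ outside $\Om$.

We abbreviate $D^\sigma=D^{\rho_\sigma}$. By (H), the operator $D^\rho-D^\sigma$ is bounded on $L^q$ for all $q\in[1,\infty]$. For a cut-off function $\chi$, one has
\begin{equation}\label{eq:comm}
D^\rho(\chi u)(x)-\chi(x)D^\rho u(x)=\int\big(\chi(x)-\chi(x-h)\big)\,u(x-h)\otimes\frac{h}{|h|^2}\dl\rho(h).
\end{equation}

\subsection{The symbol}

Since $\sigma$ is even, $D^\sigma$ has the symbol $i\ell$, where $\ell=\nabla\Psi$ and
\begin{equation}\label{eq:Psi}
\Psi(\xi)=\int\frac{1-\cos(\xi\cdot h)}{|h|^2}\dl\rho_\sigma(h)=c_s\int_{\sph^{n-1}}|\xi\cdot e|^{1+s}\dl\sigma(e),\qquad c_s>0.
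\end{equation}
The function $\Psi$ is even, $C^1$, strictly convex and homogeneous of degree $1+s$. Hence $\ell$ is an odd homeomorphism of $\R^n$, it is positively homogeneous of degree $s$, and $\xi\cdot\ell(\xi)>0$ for $\xi\ne0$. In particular, $\ell(\xi)\parallel\ell(\eta)$ if and only if $\xi\parallel\eta$. The restriction of $\Psi$ to a plane is again of the form \eqref{eq:Psi}, for an admissible measure on the circle.

\begin{lemma}[Ellipsoidal kernels]\label{lem:ell}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sigma$ is ellipsoidal;
\item $\Psi^{2/(1+s)}$ is a quadratic form;
\item the restriction of $\Psi^{2/(1+s)}$ to every plane is a quadratic form;
\item there is an invertible matrix $T$ with $\ell(\xi)\parallel T\xi$ for all $\xi$.
\end{enumerate}
If $n\ge3$, they hold whenever $\ell$ maps every plane into a plane.
\end{lemma}

\begin{proof}
If \eqref{eq:ell} holds, then $|h|^{-2}\dl\rho_\sigma=|Mh|^{-(n+s+1)}\dl h$, so $\Psi(\xi)=c\,|\det M|^{-1}|M^{-T}\xi|^{1+s}$. Every positive definite quadratic form arises in this way as $\Psi^{2/(1+s)}$. Moreover, $\Psi$ determines $\sigma$, by uniqueness in the L\'evy--Khintchine formula. Thus (i) and (ii) are equivalent. The parallelogram law for the norm $\Psi^{1/(1+s)}$ shows that (iii) implies (ii), and differentiation shows that (ii) implies (iv).

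Assume (iv) and let $\iota:\R^2\to\R^n$ be a linear isometry. Then $\nabla(\Psi\circ\iota)(\xi)\parallel T'\xi$ for $T'=\iota^TT\iota$, and $T'$ is invertible because $\xi\cdot T'\xi\neq0$ for $\xi\ne0$. So $\Psi\circ\iota$ is constant along the solutions of $\dot\xi=JT'\xi$, where $J$ is the rotation by $\pi/2$. Its positive level sets are compact and avoid the origin. Therefore $JT'$ has purely imaginary eigenvalues, and the orbits are centered ellipses. By homogeneity, (iii) follows.

Finally, $\ell$ induces a homeomorphism of real projective space. If it maps planes into planes, this homeomorphism maps projective lines onto projective lines. For $n\ge3$, the fundamental theorem of projective geometry then yields (iv).
\end{proof}

\subsection{Fourier multipliers and the function spaces}

\begin{lemma}\label{lem:mult}
The symbols $\ell/|\xi|^s$ and $|\xi|^s\ell/|\ell|^2$ are $L^q$-Fourier multipliers for all $q\in(1,\infty)$.
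\end{lemma}

\begin{proof}
Fix $\gamma\in(0,s)$ and let $\mathcal A$ be the algebra of Fourier transforms of functions in $L^1((1+|x|)^\gamma\dl x)$. Consider the functions $g$ with $\theta g\in\mathcal A$ for all $\theta\in C_c^\infty(\R^n\setminus\{0\})$. They form an algebra that contains the smooth functions. By Wiener's lemma for Beurling algebras \cite{RS00}, it also contains the reciprocals of its nowhere vanishing elements. For Schwartz functions $\varphi$ we have
\[
\int(1+|x|)^\gamma|D^\sigma\varphi|\dl x\le C_\varphi\int\min\{1,|h|^{-1}\}(1+|h|)^\gamma\dl\rho_\sigma(h)<\infty.
\]
So the components of $\ell$ belong to this algebra, and hence so do those of the two symbols.

Let $g$ be one of these components. It is bounded and homogeneous of degree zero, so $g=\sum_{j\in\Z}(\theta g)(2^{-j}\cdot)$ for a suitable $\theta$. The function $k=\mathcal F^{-1}(\theta g)$ satisfies $(1+|x|)^\gamma k\in L^1$ and $\nabla k\in L^1$. With $k_j=2^{jn}k(2^j\cdot)$, it follows that
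\[
\int_{|x|>2|y|}|k_j(x-y)-k_j(x)|\dl x\le C\min\{2^j|y|,(2^j|y|)^{-\gamma}\}.
\]
Summation over $j$ gives H\"ormander's condition, and Calder\'on--Zygmund theory \cite{St70} applies.
\end{proof}

\begin{theorem}[Bessel potential characterization]\label{thm:bessel}
It holds that $H^{\rho,p}(\R^n)=H^{s,p}(\R^n)$, with equivalent norms.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:mult} gives $\|D^\sigma u\|_{L^p}\simeq\|(-\Delta)^{s/2}u\|_{L^p}$ for $u\in C_c^\infty$. As $D^\rho-D^\sigma$ is bounded, the two norms are equivalent on $C_c^\infty$. This subspace is dense in $H^{\rho,p}$ by mollification and truncation, because \eqref{eq:comm} tends to zero in $L^p$ for $\chi=\chi_1(\cdot/R)$ as $R\to\infty$. It is also dense in $H^{s,p}$, and both spaces are complete.
\end{proof}

In particular, $H^{\rho,p}_0(\Om)$ embeds compactly into $L^p(\R^n)$.

\section{Characterization of lower semicontinuity}\label{sec:lsc}

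\subsection{Definition and first properties of $\sigma$-quasiconvexity}

\begin{definition}
A \emph{$\sigma$-field} is a finite sum
\begin{equation}\label{eq:field}
\phi(x)=\sum_ka_k\otimes\ell(\xi_k)\cos(\xi_k\cdot x+\vartheta_k),\qquad a_k\in\R^m,\ \xi_k\in\R^n\setminus\{0\},\ \vartheta_k\in\R.
\end{equation}
A continuous function $f:\R^{m\times n}\to\R$ is \emph{$\sigma$-quasiconvex} if $f(F)\le\M[f(F+\phi)]$ for all $F\in\R^{m\times n}$ and all $\sigma$-fields $\phi$.
\end{definition}

Note that $\phi=D^\sigma\psi$ for $\psi(x)=\sum_ka_k\sin(\xi_k\cdot x+\vartheta_k)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item Every $\sigma$-quasiconvex function is rank-one convex.
\item Every minor $\mu$ of order two satisfies $\M[\mu(F+\phi)]=\mu(F)$. Hence finite convex functions of $F$ and its minors of order two are $\sigma$-quasiconvex.
\item If $\sigma$ is ellipsoidal, then $\sigma$-quasiconvexity is equivalent to quasiconvexity.
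\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $a\otimes\eta\ne0$, choose $\xi$ with $\ell(\xi)=\eta$. By homogeneity, $b(\xi\cdot x)\,a\otimes\eta$ is a $\sigma$-field for every real trigonometric polynomial $b$ of mean zero. Let $b$ run through the Fej\'er means of a periodic function with two values and mean zero.

(ii) The coefficient of $e^{i\xi\cdot x}$ in $\phi$ has the form $a_\xi\otimes\ell(\xi)$ with $a_\xi\in\mathbb C^m$. Therefore
\[
\M[\phi_{ik}\phi_{jl}-\phi_{il}\phi_{jk}]=\sum_\xi(a_\xi)_i\overline{(a_\xi)_j}\,\big(\ell_k(\xi)\ell_l(\xi)-\ell_l(\xi)\ell_k(\xi)\big)=0.
\]
The second claim follows from Jensen's inequality.

(iii) By Lemma~\ref{lem:ell}\,(ii), $\ell(\xi)\parallel A\xi$ for a symmetric positive definite matrix $A$. So the maps $y\mapsto\phi(Ay)$ are exactly the gradients of trigonometric polynomials with arbitrary real frequencies. Jensen's inequality for these gradients implies quasiconvexity, by approximation of periodic test functions in $C^1$. The converse follows by cutting off the polynomial on large cubes.
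\end{proof}

\subsection{Oscillating sequences}

\begin{lemma}\label{lem:osc}
Let $\phi$ be a $\sigma$-field and $\chi\in C_c^\infty(\R^n)$. There are maps $v_j\in C_c^\infty(\R^n;\R^m)$, supported in the support of $\chi$, such that
\[
\|v_j\|_{L^q}+\|D^\rho v_j-\chi\,\phi(j\,\cdot)\|_{L^q}\to0\qquad\text{for all }q\in[1,\infty].
\]
In particular, $v_j\rightharpoonup0$ in $H^{\rho,p}(\R^n;\R^m)$.
\end{lemma}

\begin{proof}
Let $\psi$ be as above and set $\psi_j=j^{-s}\psi(j\,\cdot)$ and $v_j=\chi\psi_j$. Then $D^\sigma\psi_j=\phi(j\,\cdot)$, and $(D^\rho-D^\sigma)\psi_j=O(j^{-s})$ uniformly. For $u=\psi_j$, the right-hand side of \eqref{eq:comm} is bounded by $Cj^{-s}\int|\chi(x)-\chi(x-h)|\,|h|^{-1}\dl\rho(h)$. The last integral, as a function of $x$, lies in $L^1\cap L^\infty$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $F\in\R^{m\times n}$. For every $R>0$ there is $u_R\in C_c^\infty(B_{2R};\R^m)$ with $D^\rho u_R(0)=F$. These maps can be chosen so that $D^\rho u_R\to F$ locally uniformly as $R\to\infty$.
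\end{lemma}

\begin{proof}
Take a radially nonincreasing $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and set
\[
M_R=\int\eta(h/R)\,\frac{h\otimes h}{|h|^2}\dl\rho(h),\qquad u_R(x)=\eta(x/R)\,FM_R^{-1}x.
\]
The matrix $M_R$ is positive definite. Indeed, $|h|^{-1}\rho_\sigma$ has infinite mass on $B_R$ minus any hyperplane, so by (H) the measure $\rho$ charges this set. Formula \eqref{eq:grad} gives $D^\rho u_R(0)=F$.

For $R\ge1$ we have $M_R\ge M_1$, and so $|\nabla u_R|\le C$ and $|\nabla^2u_R|\le C/R$. Hence $|\nabla D^\rho u_R|\le C\int\min\{R^{-1},|h|^{-1}\}\dl\rho$, which tends to zero by dominated convergence.
\end{proof}

\subsection{The characterization}

\begin{theorem}[Lower semicontinuity]\label{thm:lsc}
Let $f:\R^{m\times n}\to\R$ have $p$-growth. Then $I_f$ is lower semicontinuous on $H_0^{\rho,p}(\Om;\R^m)$ if and only if $f$ is $\sigma$-quasiconvex.
\end{theorem}

\begin{proof}
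\textit{Step 1: Necessity.} Fix $F$, a $\sigma$-field $\phi$ and $x_0\in\Om$. By Lemma~\ref{lem:const}, there is $u\in C_c^\infty(\Om;\R^m)$ with $D^\rho u(x_0)=F$. For $\chi\in C_c^\infty(\Om)$ and $v_j$ from Lemma~\ref{lem:osc},
\[
\int_\Om f(D^\rho u)\dl x\le\lim_{j\to\infty}I_f(u+v_j)=\int_\Om\M\big[f\big(D^\rho u(x)+\chi(x)\phi(\cdot)\big)\big]\dl x.
\]
Let $\chi$ converge boundedly to the indicator function of $B_r(x_0)$, divide by $|B_r|$, and let $r\to0$. This gives $f(F)\le\M[f(F+\phi)]$.

\smallskip
\textit{Step 2: Removing concentrations.} Now let $f$ be $\sigma$-quasiconvex. By Lemma~\ref{lem:basic}\,(i) and the growth bound,
\begin{equation}\label{eq:lip}
|f(F)-f(G)|\le C(1+|F|+|G|)^{p-1}|F-G|.
\end{equation}
Let $u_j\rightharpoonup u$ in $H_0^{\rho,p}(\Om;\R^m)$, where we may assume that $I_f(u_j)$ converges. Set $w_j=u_j-u$ and $V_j=D^\sigma w_j$. Then $w_j\to0$ in $L^p$, and $(V_j)_j$ is bounded in $L^p$. Along a subsequence, a diagonal argument provides $k_j\to\infty$ such that $\tilde V_j=V_j\mathbf 1_{\{|V_j|\le k_j\}}$ satisfies
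\begin{equation}\label{eq:tail}
\lim_{t\to\infty}\sup_j\int_{\{|\tilde V_j|>t\}}|\tilde V_j|^p\dl x=0.
\end{equation}
Fix $q\in(1,p)$. Then $Y_j=V_j-\tilde V_j\to0$ in $L^q$, since $\|Y_j\|_{L^q}^q\le k_j^{q-p}\|V_j\|_{L^p}^p$.

Take a real even $\theta\in C_c^\infty(\R^n)$ that equals one near the origin. Define $T$ by $\widehat{TV}=-i(1-\theta)|\ell|^{-2}\hat V\ell$. By Lemma~\ref{lem:mult}, $T$ is bounded from $L^r$ to $H^{s,r}$ for all $r\in(1,\infty)$. Moreover, $TD^\sigma=1-\theta(D)$. Thus
\[
z_j:=T\tilde V_j=(1-\theta(D))w_j-TY_j
\]
is bounded in $H^{s,p}$ and tends to zero in $L^p+L^q$. By compactness, $z_j\to0$ in $L^p_{\rm loc}$. Likewise,
\[
D^\sigma z_j-V_j=-\theta(D)D^\sigma w_j-D^\sigma TY_j\to0\qquad\text{in }L^p+L^q.
\]
By \eqref{eq:tail}, $\tilde V_j$ is the sum of a sequence bounded in $L^{2p}$ and one that is arbitrarily small in $L^p$. As $D^\sigma T$ is bounded on both spaces, $(|D^\sigma z_j|^p)_j$ is equi-integrable. Finally, $D^\rho u_j-(D^\rho u+D^\sigma z_j)\to0$ in measure. Together with $f\ge0$ and \eqref{eq:lip}, this yields
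\begin{equation}\label{eq:reduce}
\lim_{j\to\infty}I_f(u_j)\ge\liminf_{j\to\infty}\int_\Om f(D^\rho u+D^\sigma z_j)\dl x.
\end{equation}

\smallskip
\textit{Step 3: Periodization.} We claim that, for every open cube $Q\subset\Om$ and every matrix $F$,
\begin{equation}\label{eq:cube}
\liminf_{j\to\infty}\int_Qf(F+D^\sigma z_j)\dl x\ge|Q|f(F).
\end{equation}
Let $\chi\in C_c^\infty(Q;[0,1])$ and write $D^\sigma(\chi z_j)=\chi D^\sigma z_j+E_j$, with $E_j$ given by \eqref{eq:comm}. Tile $\R^n$ by translates $Q'$ of $Q$. For fixed $h$, the integrand in \eqref{eq:comm} is supported in $Q\cup(Q+h)$, which meets at most $2^n+1$ tiles. By Minkowski's inequality and dominated convergence,
\[
\sum_{Q'}\|E_j\|_{L^p(Q')}\le C\int\min\{1,|h|^{-1}\}\,\|z_j\|_{L^p(Q\cup(Q-h))}\dl\rho_\sigma(h)\to0.
\]
So the periodization $\Phi_j$ of $D^\sigma(\chi z_j)$ satisfies $\Phi_j-\chi D^\sigma z_j\to0$ in $L^p(Q)$. The Fourier coefficients of $\Phi_j$ are $i|Q|^{-1}\widehat{\chi z_j}(\xi)\otimes\ell(\xi)$. Its Fej\'er means are therefore $\sigma$-fields, and they converge to $\Phi_j$ in $L^p(Q)$. Hence $\int_Qf(F+\Phi_j)\dl x\ge|Q|f(F)$. By \eqref{eq:lip}, this gives \eqref{eq:cube} with $\chi D^\sigma z_j$ in place of $D^\sigma z_j$. Letting $|Q\cap\{\chi<1\}|\to0$ and using equi-integrability proves the claim.

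\smallskip
\textit{Step 4: Conclusion.} Given $\veps\in(0,1)$, choose finitely many disjoint cubes $Q_i\subset\Om$ and matrices $F_i$ with $|\Om\setminus\bigcup_iQ_i|<\veps$ and $\|D^\rho u-\sum_iF_i\mathbf 1_{Q_i}\|_{L^p(\Om)}<\veps$. By \eqref{eq:lip}, \eqref{eq:reduce} and \eqref{eq:cube},
\[
\lim_{j\to\infty}I_f(u_j)\ge\sum_i|Q_i|f(F_i)-C\veps\ge I_f(u)-C'\veps.\qedhere
\]
\end{proof}

\section{Characterization in terms of Morrey's theorem}\label{sec:morrey}

\subsection{An algebraic lemma}

Let $n=2$. A \emph{form of bidegree $(a,b)$} is a real polynomial $P(\xi,\eta)$ on $\R^2\times\R^2$ that is homogeneous of degree $a$ in $\xi$ and of degree $b$ in $\eta$. We set
\[
\Gamma=\{(\xi,\ell(\xi)):\xi\in\R^2\setminus\{0\}\}.
\]

\begin{lemma}\label{lem:alg}
Let $n=2$ and let $\sigma$ be non-ellipsoidal. Then there are a positive definite quadratic form $q$, a positive definite $B\in\Sym$, and finitely many $c_k\in\R$ and $\xi_k\in\Z^2\setminus\{0\}$ such that
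\begin{equation}\label{eq:alg}
\sum_kc_k(\xi_k\cdot x)^2\,\ell(\xi_k)\otimes\ell(\xi_k)=q(x)B,\qquad x\in\R^2.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: No nonzero form of bidegree $(a,b)$ with $a,b\le2$ and $(a,b)\ne(2,2)$ vanishes on $\Gamma$.} Suppose that $P$ is such a form. Clearly $a,b\ne0$, as $\ell$ is bijective.

If $b=1$, write $P(\xi,\eta)=\det(T(\xi),\eta)$, where the two components of $T$ are homogeneous polynomials of degree $a$. Then $\ell(\xi)\parallel T(\xi)$. By continuity, this remains true after dividing $T$ by the greatest common divisor of its components. We may thus assume that $T$ has degree at most two and no zero in $\R^2\setminus\{0\}$. Then $\ell=\kappa T$ on the connected set $\R^2\setminus\{0\}$, with $\kappa$ continuous and nowhere zero. Since $\ell$ is odd, $T$ has odd degree. So $T$ is linear and invertible, which contradicts Lemma~\ref{lem:ell}. If $a=1$, the same argument applies to $\ell^{-1}$.

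\smallskip
\textit{Step 2: The space $N$ of forms of bidegree $(2,2)$ vanishing on $\Gamma$ has dimension at most one.} Suppose that $P_1,P_2\in N$ are linearly independent, and let $P_0$ be their greatest common divisor. Its bidegree is not $(2,2)$. The coprime forms $P_1/P_0$ and $P_2/P_0$ have only finitely many common zeros in $\mathbb P^1\times\mathbb P^1$, by B\'ezout's theorem. So $P_0(\xi,\ell(\xi))=0$ for all but finitely many directions $\xi$, and then for all $\xi$ by continuity. This contradicts Step~1.

\smallskip
\textit{Step 3: Every nonzero $P\in N$ changes sign.} Otherwise, each point of $\Gamma$ is a global extremum of $P$, and $\nabla_\eta P$ vanishes on $\Gamma$. One component of $\nabla_\eta P$ is a nonzero form of bidegree $(2,1)$, which again contradicts Step~1.

\smallskip
\textit{Step 4: Conclusion.} Forms of bidegree $(2,2)$ correspond bijectively to bilinear forms $\mathfrak p$ on $\Sym\times\Sym$, through $P(\xi,\eta)=\mathfrak p(\xi\otimes\xi,\eta\otimes\eta)$. Let $L\subset\Sym\otimes\Sym$ be the span of the tensors $(\xi\otimes\xi)\otimes(\ell(\xi)\otimes\ell(\xi))$ with $\xi\in\Z^2\setminus\{0\}$. As rational directions are dense, the annihilator of $L$ is $N$.

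We claim that $C\otimes B\in L$ for some positive definite $C$ and $B$. This is clear if $N=\{0\}$. Otherwise $N$ is spanned by one form $\mathfrak p$. By Step~3 and continuity, $\mathfrak p$ takes both signs on the connected set of pairs of positive definite matrices. So it vanishes at such a pair $(C,B)$, which proves the claim. Contracting the first factor with $x\otimes x$ gives \eqref{eq:alg} with $q(x)=x\cdot Cx$.
\end{proof}

For classical gradients, the left-hand side of \eqref{eq:alg} is the Hessian of a quartic polynomial, and the identity is impossible.

\subsection{The planar construction}

For $X\in\Sym$, let $\detp X=\det X$ if $X$ is positive definite, and $\detp X=0$ otherwise. This function is continuous and satisfies
\begin{equation}\label{eq:detlip}
|\detp X-\detp Y|\le(|X|+|Y|)\,|X-Y|.
\end{equation}

\begin{proposition}\label{prop:field}
Let $m=n=2$ and let $\sigma$ be non-ellipsoidal. Then there are a positive definite $A\in\Sym$ and a periodic $\sigma$-field $\phi$ with values in $\Sym$ such that
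\[
\M[\detp(A+\phi)]<\det A.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: A field that degenerates at one point.} With the data of Lemma~\ref{lem:alg}, set
\begin{align*}
G_1(x)&=\sum_k2c_k\big(1-\cos(\xi_k\cdot x)\big)\,\ell(\xi_k)\otimes\ell(\xi_k),\\
G_2(x)&=\sum_{\zeta\in\{e_1,e_2,e_1+e_2\}}\big(1-\cos(\zeta\cdot x)\big)^2\,\ell(\zeta)\otimes\ell(\zeta).
\end{align*}
Both fields are $2\pi\Z^2$-periodic and symmetric. Each is a constant plus a $\sigma$-field; for $G_2$ we use that $\ell(2\zeta)\parallel\ell(\zeta)$. Near the origin, $G_1(x)=q(x)B+O(|x|^4)$ and $G_2(x)=O(|x|^4)$.

If $x\notin2\pi\Z^2$, at least two of the three terms in $G_2(x)$ are nonzero. The vectors $\ell(\zeta)$ are pairwise independent, so $G_2(x)$ is positive definite. Thus, for $K$ large, $G=G_1+KG_2$ satisfies
\[
G(x)=q(x)B+O(|x|^4)\qquad\text{and}\qquad G(x)\ge c|x|^2B\quad\text{on }[-\pi,\pi]^2
\]
for some $c>0$. Indeed, the lower bound holds near the origin thanks to $G_1$, and elsewhere thanks to $KG_2$.

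\smallskip
\textit{Step 2: Passing through the zero matrix.} For small $\delta>0$, write $G-\delta B=A+\phi$, where $A=\M[G]-\delta B$ is positive definite and $\phi$ is a $\sigma$-field. Let $g=\det-\detp$. By Lemma~\ref{lem:basic}\,(ii),
\[
\det A-\M[\detp(A+\phi)]=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}g\big(G(x)-\delta B\big)\dl x.
\]
The integrand vanishes where $c|x|^2>\delta$. Substitute $x=\sqrt\delta\,y$. Then $\delta^{-1}G(\sqrt\delta\,y)-B\to(q(y)-1)B$ uniformly on bounded sets. As $g$ is continuous and positively homogeneous of degree two,
\[
\lim_{\delta\to0}\delta^{-3}\int_{[-\pi,\pi]^2}g\big(G(x)-\delta B\big)\dl x=\det B\int_{\{q<1\}}(1-q(y))^2\dl y>0.\qedhere
\]
\end{proof}

The next lemma is essentially due to \v Sver\'ak \cite{Sv92b}. We include its short proof.

\begin{lemma}\label{lem:sverak}
For every $\veps>0$ there is a quasiconvex $f_\veps:\R^{2\times2}\to\R$ with $2$-growth such that
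\[
\detp X\le f_\veps(X)\le\detp X+\veps|X|^2,\qquad X\in\Sym.
\]
\end{lemma}

\begin{proof}
Let $f_\veps$ be the quasiconvex envelope of
\[
\tilde f(F)=\detp F^{\rm sym}+\veps|F|^2+2(1+\veps^{-1})|F^{\rm skew}|^2.
\]
The growth and the upper bound are clear. By Dacorogna's formula \cite{Da08}, it remains to show that $\M[\tilde f(X+\nabla\psi)]\ge\det X$ for positive definite $X$ and smooth $2\pi\Z^2$-periodic $\psi:\R^2\to\R^2$.

Write $\nabla\psi=\nabla^2\varphi+E$ with $E=\nabla\nabla^\perp\tilde\varphi$ and periodic $\varphi,\tilde\varphi$. Then $\M[|E|^2]=2\M[|(\nabla\psi)^{\rm skew}|^2]$. By \eqref{eq:detlip} and Young's inequality,
\[
\detp(X+\nabla^2\varphi)\le\detp(X+\nabla\psi)^{\rm sym}+\veps|X+\nabla\psi|^2+(1+\veps^{-1})|E|^2.
\]
Hence $\M[\tilde f(X+\nabla\psi)]\ge\M[\detp(X+\nabla^2\varphi)]$.

Let $w(x)=\frac12x\cdot Xx+\varphi(x)$. For every $y$, the function $w(x)-y\cdot x$ attains its minimum. So $\nabla w$ maps the set $\{\nabla^2w\ge0\}$ in the torus $\R^2/2\pi\Z^2$ onto the torus $\R^2/2\pi X\Z^2$. The area formula gives $\M[\detp\nabla^2w]\ge\det X$.
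\end{proof}

\subsection{The classification}

\begin{theorem}[Morrey's theorem singles out the ellipsoidal kernels]\label{thm:main}
Let $m,n\ge2$ and $p\in[2,\infty)$. For the functionals $I_f$ on $H_0^{\rho,p}(\Om;\R^m)$ with integrands of $p$-growth, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sigma$ is ellipsoidal;
\item $I_f$ is lower semicontinuous if and only if $f$ is quasiconvex;
\item $I_f$ is lower semicontinuous for every quasiconvex $f$.
\end{enumerate}
If (i) fails, the counterexample to (iii) can be chosen with $f(F)\ge c|F|^p$ for some $c>0$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lsc} and Lemma~\ref{lem:basic}\,(iii) show that (i) implies (ii), which in turn implies (iii).

Let $\sigma$ be non-ellipsoidal. By Lemma~\ref{lem:ell}, there is a linear isometry $\iota:\R^2\to\R^n$ such that $\Psi\circ\iota$ belongs to a non-ellipsoidal measure $\sigma'$ on the circle. Its symbol is $\ell'(\xi)=\iota^T\ell(\iota\xi)$. Proposition~\ref{prop:field} provides a matrix $A$ and a $\sigma'$-field
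\[
\phi'(y)=\sum_ka_k\otimes\ell'(\xi_k)\cos(\xi_k\cdot y+\vartheta_k).
\]
For $\veps$ small, Lemma~\ref{lem:sverak} gives
\begin{equation}\label{eq:viol}
\M[f_\veps(A+\phi')]\le\M[\detp(A+\phi')]+\veps\M[|A+\phi'|^2]<\det A\le f_\veps(A).
\end{equation}

Let $\Pi:\R^m\to\R^2$ be the projection onto the first two coordinates, and set
\[
F_0=\Pi^TA\iota^T,\qquad\phi(x)=\sum_k\Pi^Ta_k\otimes\ell(\iota\xi_k)\cos(\iota\xi_k\cdot x+\vartheta_k).
\]
Then $\phi$ is a $\sigma$-field and $\Pi(F_0+\phi(x))\iota=A+\phi'(\iota^Tx)$. The function $f(F)=f_\veps(\Pi F\iota)+c|F|^p$ has $p$-growth. It is quasiconvex, as one sees by restricting test functions to the translates of $\iota\R^2$ and applying Fubini's theorem. For $c>0$ small, \eqref{eq:viol} gives $\M[f(F_0+\phi)]<f(F_0)$. By Theorem~\ref{thm:lsc}, $I_f$ is not lower semicontinuous.
\end{proof}

\begin{corollary}[Morrey's problem in the plane]\label{cor:planar}
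Let $m=n=2$ and $p\ge2$, and let $\sigma$ be non-ellipsoidal. For integrands of $p$-growth,
\[
f\text{ polyconvex}\ \Longrightarrow\ I_f\text{ lower semicontinuous}\ \Longrightarrow\ f\text{ rank-one convex},
\]
and the second implication cannot be reversed.
\end{corollary}

\begin{proof}
The implications follow from Theorem~\ref{thm:lsc} and Lemma~\ref{lem:basic}. The counterexample in Theorem~\ref{thm:main} is quasiconvex, and hence rank-one convex.
\end{proof}

\section{Characterization in terms of Ball's theory}\label{sec:ball}

In this section, $m=n\ge3$.

\begin{proposition}\label{prop:det}
Let $\sigma$ be non-ellipsoidal. For every invertible $F_0\in\R^{n\times n}$ there is a $\sigma$-field $\phi$ with $\inf_{\R^n}\det(F_0+\phi)>0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Choice of frequencies.} By Lemma~\ref{lem:ell}, there is a plane, spanned by $\zeta$ and $\xi$ say, whose image under $\ell$ is not contained in a plane. Every line in it other than $\R\zeta$ contains a vector $\xi+t\zeta$. Hence there are $t_\pm$ such that $\ell(\zeta)$, $\ell(\xi+t_+\zeta)$ and $\ell(\xi+t_-\zeta)$ are linearly independent. We replace $\xi$ by $\xi+\frac12(t_++t_-)\zeta$ and $\zeta$ by $\frac12(t_+-t_-)\zeta$. Then
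\[
\ell_0=\ell(\zeta),\qquad\ell_+=\ell(\zeta+\xi),\qquad\ell_-=\ell(\zeta-\xi)
\]
are linearly independent, and $\ell_*=\ell(\xi)$ is not parallel to $\ell_0$.

Complete $\ell_0,\ell_+,\ell_-$ to a basis by vectors $w_4,\dots,w_n$. If $\ell_*$ is not in the span of $\ell_0,\ell_+,\ell_-$, we take $w_4=\ell_*-\ell_+$. Let $\Delta\ne0$ be the determinant of this basis, and let $W$ be the span of $\ell_0,w_4,\dots,w_n$. In both cases,
\[
\ell_*\equiv\alpha_+\ell_++\alpha_-\ell_-\pmod W\qquad\text{with }(\alpha_+,\alpha_-)\ne(0,0).
\]

\smallskip
\textit{Step 2: A field with singular mean.} Choose $\tau\in\mathbb C$ with $\Delta\operatorname{Im}\tau>0$ and $|\alpha_-|\ne|\tau|\,|\alpha_+|$. Put $\beta_+=\alpha_+-\alpha_-/\tau$ and $\beta_-=\alpha_--\alpha_+\tau$. For $\veps>0$, let $F(x)$ be the real matrix with rows $r_1,r_2,r_3,w_4,\dots,w_n$, where
\begin{align*}
r_1&=\ell_0+2\veps\,\ell_*\cos(\xi\cdot x),\\
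r_2+ir_3&=e^{i\zeta\cdot x}\ell_0+\veps\beta_+e^{i(\zeta+\xi)\cdot x}\ell_++\veps\beta_-e^{i(\zeta-\xi)\cdot x}\ell_-.
\end{align*}
Each wave points in the direction given by the symbol at its frequency. So $F=F_*+\phi_*$, where $\phi_*$ is a $\sigma$-field and $F_*$ has the rows $\ell_0,0,0,w_4,\dots,w_n$.

Subtract $\cos(\zeta\cdot x)r_1$ from $r_2$ and $\sin(\zeta\cdot x)r_1$ from $r_3$. This leaves the determinant unchanged and replaces $r_2+ir_3$ by $\veps R$, where
\[
R=e^{i\zeta\cdot x}\big[(\beta_+\ell_+-\ell_*)e^{i\xi\cdot x}+(\beta_-\ell_--\ell_*)e^{-i\xi\cdot x}\big].
\]
By the choice of $\beta_\pm$, modulo $W+iW$ we have
\[
R\equiv-Z\,(\ell_++\tau\ell_-),\qquad Z=e^{i\zeta\cdot x}\big(\alpha_-\tau^{-1}e^{i\xi\cdot x}+\alpha_+e^{-i\xi\cdot x}\big).
\]
Therefore, uniformly in $x$,
\[
\det F=\veps^2\big[\det(\ell_0,\operatorname{Re}R,\operatorname{Im}R,w_4,\dots,w_n)+O(\veps)\big]=\veps^2\big[|Z|^2\Delta\operatorname{Im}\tau+O(\veps)\big].
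\]
Since $|Z|\ge\big||\alpha_-/\tau|-|\alpha_+|\big|>0$, we can fix $\veps$ so small that $\inf\det(F_*+\phi_*)>0$.

\smallskip
\textit{Step 3: Arbitrary invertible mean.} Let $F_\delta$ have the rows $\ell_0,\delta\ell_+,\pm\delta\ell_-,w_4,\dots,w_n$, with the sign chosen so that $\det F_\delta$ and $\det F_0$ have the same sign. For $\delta>0$ small, we still have $\inf\det(F_\delta+\phi_*)>0$. The matrix $G=F_0F_\delta^{-1}$ has positive determinant, and $\phi=G\phi_*$ is a $\sigma$-field with $F_0+\phi=G(F_\delta+\phi_*)$.
\end{proof}

\begin{theorem}[Reversal of orientation]\label{thm:orient}
Let $n\ge3$ and let $\sigma$ be non-ellipsoidal. There are $c>0$ and $u,u_j\in C_c^\infty(\R^n;\R^n)$ such that $u_j\rightharpoonup u$ in $H^{\rho,p}(\R^n;\R^n)$, $\sup_j\|D^\rho u_j\|_{L^\infty}<\infty$, and
\[
\det D^\rho u_j\ge c\qquad\text{and}\qquad\det D^\rho u\le-c\qquad\text{in }\Om.
\]
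One can arrange that $u_j=u$ outside any given neighborhood of $\overline\Om$.

Consequently, let $f:\R^{n\times n}\to[0,\infty]$ be any Borel function that is locally bounded on $\{\det>0\}$ and infinite on $\{\det<0\}$. Then $u\mapsto\int_\Om f(D^\rho u)\dl x$ is not lower semicontinuous on $H^{\rho,p}(\R^n;\R^n)$.
\end{theorem}

\begin{proof}
Take $F_0$ with $\det F_0<0$ and let $\phi$ be given by Proposition~\ref{prop:det}. By Lemma~\ref{lem:const}, we can choose $u$ with $D^\rho u$ so close to $F_0$ on $\Om$ that, for some $c>0$,
\begin{equation}\label{eq:choice}
\det D^\rho u(x)\le-c\quad\text{and}\quad\det\big(D^\rho u(x)+\phi(y)\big)\ge2c,\qquad x\in\Om,\ y\in\R^n.
\end{equation}
Apply Lemma~\ref{lem:osc} with $\chi=1$ on $\Om$ and $\chi$ supported in the given neighborhood. The maps $u_j=u+v_j$ have the stated properties for large $j$.

On $\Om$, the matrices $D^\rho u_j$ stay in a compact subset of $\{\det>0\}$. So the energies of the $u_j$ are bounded, while that of $u$ is infinite.
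\end{proof}

\begin{corollary}[Polyconvex energies]\label{cor:poly}
Let $n\ge3$ and $p\in[n,\infty)$. Then $I_f$ is lower semicontinuous on $H_0^{\rho,p}(\Om;\R^n)$ for all polyconvex $f$ of $p$-growth if and only if $\sigma$ is ellipsoidal.

If $\sigma$ is not ellipsoidal, there are $g\in C_c^\infty(\R^n;\R^n)$ and $L>0$ such that the coercive polyconvex functional
\[
J(u)=\int_\Om\Big[(\det D^\rho u)_-+(|D^\rho u|-L)_+^p+|u-g|^p\Big]\dl x+\int_{\Om^c}|D^\rho u-D^\rho g|^p\dl x
\]
has no minimizer in $g+H_0^{\rho,p}(\Om;\R^n)$. Here $t_\pm=\max\{\pm t,0\}$.
\end{corollary}

\begin{proof}
The ellipsoidal case is contained in Theorem~\ref{thm:main}. Otherwise, Proposition~\ref{prop:det} shows that the polyconvex function $(\det F)_-$ is not $\sigma$-quasiconvex, and Theorem~\ref{thm:lsc} applies.

For the second claim, let $g$ be the map $u$ in \eqref{eq:choice} and let $L>\|D^\rho g\|_{L^\infty}+\|\phi\|_{L^\infty}$. For $\chi\in C_c^\infty(\Om;[0,1])$ and $v_j$ from Lemma~\ref{lem:osc}, we obtain
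\[
\limsup_{j\to\infty}J(g+v_j)\le C\,|\Om\cap\{\chi<1\}|,
\]
with $C$ independent of $\chi$. Thus $\inf J=0$. However, $J(u)=0$ forces $u=g$, whereas $J(g)\ge c|\Om|$.
\end{proof}

\begin{remark}[Other radial profiles]
The counterexamples use (H) only through Lemmas~\ref{lem:osc} and~\ref{lem:const}. Let $\rho$ be any even nonnegative kernel with $\int\min\{1,|h|^{-1}\}\dl\rho<\infty$ that is positive near the origin, and let $i\ell_\rho$ be its symbol. Suppose that $\ell_\rho(R_j\xi)/b_j\to\ell(\xi)$ pointwise for some $R_j,b_j\to\infty$. Then Lemma~\ref{lem:const} is unchanged, and Lemma~\ref{lem:osc} holds with $\psi_j=b_j^{-1}\psi(R_j\,\cdot)$ and $\phi(R_j\,\cdot)$. So the necessity part of Theorem~\ref{thm:lsc} and all the counterexamples carry over. This covers, for instance, anisotropic versions of fractional kernels with logarithmic corrections.
\end{remark}

\end{document}
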